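\documentclass[a4paper,12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathfrak{w}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Interpolation on noncommutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected algebraic group, not necessarily commutative, over an algebraically closed field of any characteristic. We prove an interpolation estimate for arbitrary finite subschemes of $G$ whose hypothesis involves only the algebraic subgroups of $G$, and whose constant depends only on $\dim G$. We also bound the rank of the evaluation map from both sides in every degree. In the classical commutative setting this determines the rank up to a bounded factor, and in this sense answers a question of Waldschmidt.
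\end{abstract}


\section{Introduction}

Let $G$ be a connected algebraic group of dimension $n$, let $X$ be an equivariant projective compactification of $G$, and let $L$ be a very ample line bundle on $X$. Many transcendence proofs rest on information about the evaluation map
\[
H^0(X,L)\longrightarrow H^0(\Sigma,L),
\]
where $\Sigma$ is a finite subscheme of $G$, usually a finite set of points together with some derivatives. A multiplicity estimate asserts that this map is injective, and an interpolation estimate that it is surjective. To be useful, their hypotheses should refer only to the position of $\Sigma$ relative to the algebraic subgroups of $G$.

For commutative groups in characteristic zero both kinds of estimate are known. Zero and multiplicity estimates are due to Masser, W\"ustholz and Philippon \cite{MW81,Ph86,Wu89}. Masser \cite{Ma83} proved an interpolation estimate for boxes in a finitely generated subgroup, and Fischler \cite{Fi05} added derivatives. Fischler and Nakamaye \cite{FN14} treated arbitrary finite sets on Serre's compactifications, by means of Seshadri constants. Waldschmidt asked what can be said about the evaluation map when the degree is too large for a multiplicity estimate and too small for an interpolation estimate. The question is recorded in \cite{FN12}, where a description of the base locus is given as a partial answer.

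Much less is known when $G$ is not commutative. Nakamaye \cite{Na12} and Huicochea \cite{Hu15} proved multiplicity estimates in characteristic zero, under various assumptions on the points and the parameters. We know of no interpolation estimate for general $G$.

We prove such an estimate here. Put $c=(4n+8)^{n+2}$, and write $\ell$ for the length of a finite scheme. Theorem \ref{interp} states that $H^0(X,L^c)\to H^0(\Sigma,L^c)$ is surjective as soon as
\[
\ell\big((x^{-1}\Sigma\cap H)^{\dim H}\big)\le \deg_L H
\]
for all points $x$ of $\Sigma$ and all connected subgroups $H$ of positive dimension. The power is taken with respect to the group law. There is no restriction on the group, the characteristic or the scheme structure of $\Sigma$. For intermediate degrees, Theorem \ref{rank} compares the rank of the evaluation map with the minimum of $\ell(\Sigma/H)\deg_LH$ over all $H$. Because $c$ depends on neither $X$ nor $L$, the results include multihomogeneous versions. We have not tried to make $c$ small, and we do not claim to improve the constants of \cite{FN14} in the cases treated there.

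\vspace{1ex}

Section \ref{s:comp} fixes the notation and controls the degrees of translated and differentiated equations.

Section \ref{s:cosets} gives upper and lower bounds for the Hilbert function of a thickened union of cosets. They are modelled on results of Chardin and of Chardin and Philippon. It is essential for us that the two bounds have the same leading term.

In Section \ref{s:obs} we carry out Philippon's construction of an obstruction subgroup in the language of finite subschemes, where it needs no commutativity. This gives a multiplicity estimate and the rank estimate.

Section \ref{s:int} contains the main argument. We filter $\Sigma$ by its intersections with thickened cosets of an obstruction subgroup. A slope condition on the filtration allows us to lift sections from the cosets to more than half of the functions on $\Sigma$. Duality then gives all of them in twice the degree.

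Section \ref{s:jets} restates the results for points and derivatives, and treats Waldschmidt's question. Section \ref{s:simple} shows that for generating sets of a simple group the subgroups drop out altogether.


\section{Compactifications and translations}
\label{s:comp}

The ground field $k$ is algebraically closed, of any characteristic. Let $G$ be a smooth connected algebraic group of dimension $n\ge1$ with identity $e$. By a \textbf{subgroup} we always mean a closed, connected and reduced subgroup.

We fix a normal projective variety $X$ that contains $G$ as a dense open subset and to which the action of $G\times G$ by left and right translations extends. Such an $X$ exists: every homogeneous space has a projective equivariant compactification (Section 5.2 in \cite{Br17}), and one can normalize it. We also fix a very ample line bundle $L$ on $X$. For a subgroup $H$ of dimension $h$ put $\deg H=(L^h\cdot\overline H)$. As $G$ is connected, all two-sided translates of $\overline H$ have this degree.

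\begin{notation}
Throughout,
\[
b=2n+4,\qquad c=(2b)^{n+2}.
\]
Let $Y$ be a closed subscheme of $G$. Its underlying set is $|Y|$, and its length is $\ell(Y)$ if it is finite. Inclusions and intersections are scheme-theoretic. We put
\[
r(Y,d)=\operatorname{rank}\big(H^0(X,L^d)\to H^0(Y,L^d)\big).
\]
The zero scheme in $G$ of a section $s$ is $V(s)$. The intersection of the $V(s)$, over all $s\in H^0(X,L^d)$ vanishing on $Y$, is $\Bs(Y,d)$. For finite $Y$, we say that $L^d$ \textbf{interpolates} on $Y$ if $r(Y,d)=\ell(Y)$.

The product $AB$ of two closed subschemes is the scheme-theoretic image of $A\times B\to G$. Powers $A^j$ are defined accordingly, with $A^0=\{e\}$.
\end{notation}

Since $L$ is globally generated, $\Bs(Y,d)$ decreases with $d$. For the same reason $r(Y,d)$ is non-decreasing in $d$ when $Y$ is finite.

For non-empty finite subschemes $A,B$, let $A\backslash Y/B$ be the largest closed subscheme $Y'\subseteq G$ such that $AY'B\subseteq Y$. This operation commutes with intersections in $Y$, and
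\[
A\backslash(A'\backslash Y/B')/B=(A'A)\backslash Y/(BB').
\]
If $A$ and $B$ are points, it is a translation.

\begin{defi}
For $D\ge1$, let $\C_D$ be the class of all intersections of schemes $A\backslash V(s)/B$, where $s\in H^0(X,L^D)$ and $A,B$ are non-empty and finite.
\end{defi}

The class $\C_D$ contains $G$. It is stable under intersections and under the operations $Y\mapsto A\backslash Y/B$, and it is contained in $\C_{D+1}$. For commutative groups, the degree $2$ in the next lemma goes back to Lange \cite{La87}.

\begin{lemma}
\label{transl}
Every member of $\C_D$ is cut out in $G$ by sections of $L^{2D}$. If $G$ is affine, then $L$ is isomorphic to its translates, and sections of $L^D$ suffice.
\end{lemma}

\begin{proof}
As $X$ is normal, $(\Pic^0_X)_{\rm red}$ is an abelian variety. The morphism $\gamma\mapsto\gamma^*L\otimes L^{-1}$ from $G\times G$ to this variety sends the identity to $0$, so it is a homomorphism. It is trivial if $G$ is affine.

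Let $T=A\times B^{-1}\subseteq G\times G$. Define $\alpha,\bar\alpha:T\times X\to X$ by $(\gamma,x)\mapsto\gamma x$ and $(\gamma,x)\mapsto\gamma^{-1}x$. Since $\Pic(T)=0$, the bundle $\alpha^*L\otimes\bar\alpha^*L$ is isomorphic to the pull-back of $L^2$ from $X$. Therefore
\[
\alpha^*s\cdot\bar\alpha^*u\in\oo(T)\otimes H^0(X,L^{2D})\qquad\text{for all }u\in H^0(X,L^D).
\]
As $u$ varies, these products cut out the same subscheme as $\alpha^*s$. Their coefficients with respect to a basis of $\oo(T)$ cut out $A\backslash V(s)/B$. If $G$ is affine, we take the coefficients of $\alpha^*s$ itself.
\end{proof}


\section{Unions of cosets}
\label{s:cosets}

In this section $H$ is a subgroup of dimension $h$, and $\pi:G\to G/H$ is the quotient map. It is a smooth $H$-torsor.

\begin{defi}
A \textbf{coset scheme} for $H$ is a subscheme $E=\pi^{-1}(Z)$, where $Z\subseteq G/H$ is finite. We put $\deg E=\ell(Z)\deg H$. For a finite subscheme $\Sigma\subseteq G$, the scheme-theoretic image of $\Sigma$ in $G/H$ is denoted by $\Sigma/H$.
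\end{defi}

Flat base change gives $\Sigma H=\pi^{-1}(\Sigma/H)$. A two-sided translate of a coset scheme is a coset scheme of the same degree, for a conjugate of $H$.

We begin with the upper bound.

\begin{lemma}[cf.\ Chardin \cite{Ch89}]
\label{chardin}
Let $Y\subseteq X$ be closed, reduced, of pure dimension $h$ and of degree $\delta$. Then $\dim H^0(Y,L^d)\le\delta\binom{d+h}{h}$ for all $d\ge0$.
\end{lemma}

\begin{proof}
The case $h=0$ is clear. If $h\ge1$, a general hyperplane section $Y'$ is reduced, of pure dimension $h-1$ and of degree $\delta$. As $H^0(Y,L^{-1})=0$, we have $\dim H^0(Y,L^d)\le\sum_{j=0}^d\dim H^0(Y',L^j)$. Induction on $h$ finishes the proof.
\end{proof}

\begin{prop}
\label{upper}
Let $E'\subseteq E$ be coset schemes for $H$, possibly empty. For $d\ge0$,
\[
r(E,d)-r(E',d)\le(\deg E-\deg E')\binom{d+h}{h}.
\]
\end{prop}

\begin{proof}
Write $E=\pi^{-1}(Z)$ and $E'=\pi^{-1}(Z')$. We may assume $\ell(Z)=\ell(Z')+1$. Then the ideal of $Z'$ in $Z$ is a copy of $k$, supported at a point $xH$. As $\pi$ is smooth, the inclusion of $Z$ lifts to a morphism $Z\to G$, and we take $x$ to be the lift of that point. The lift gives an isomorphism $Z\times H\cong E$, which extends to a morphism $\alpha:Z\times\overline H\to X$.

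If a section $s$ of $L^d$ vanishes on $E'$, then $\alpha^*s$ vanishes on $Z'\times\overline H$. So $\alpha^*s$ is a section of $\alpha^*L^d$ tensored with the ideal of $Z'\times\overline H$, that is, an element of $H^0(x\overline H,L^d)$. This element is zero only if $s$ vanishes on $E$. Now apply Lemma \ref{chardin}.
\end{proof}

For the lower bound we need to interpolate on the isolated points of a complete intersection. In projective space this was done by Chardin and Philippon \cite{CP99}. In order to get a degree independent of $X$ we use vanishing theorems, as in \cite{FN14}. In positive characteristic they are replaced by the Frobenius trace, as in \cite{Ke08}.

\begin{lemma}
\label{ci}
Let $a+h=n$, let $f_0,\dots,f_a\in H^0(X,L^\delta)$ and let $t_0,\dots,t_h\in H^0(X,L)$. Let $N\subseteq G$ be a finite open subscheme of the common zero scheme of $f_1,\dots,f_a,t_1,\dots,t_h$. Assume that $f_0t_0$ vanishes at no point of $N$. Then $L^\sigma$ interpolates on $N$, where
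\[
\sigma=(a+1)\delta+h+1.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is not empty. The sections define a rational map $\varphi$ from $X$ to $P=\P^a\times\P^h$. It is regular on $U=\{f_0t_0\ne0\}\subseteq G$, and $N$ is open in the fibre over the point $o=((1:0:\dots:0),(1:0:\dots:0))$. In particular $\varphi$ is dominant. Choose a birational morphism $\tilde X\to X$, an isomorphism over $U$, such that $\tilde X$ is normal and projective and $\varphi$ is a morphism on $\tilde X$. In characteristic zero we take $\tilde X$ smooth.

Put $\F=\omega_{\tilde X}$ in characteristic zero, and $\F=\Fr^\nu_*\omega_{\tilde X}$ with $\nu$ large in characteristic $p$. The identity, respectively the trace of Frobenius, is a map $\F\to\omega_{\tilde X}$ that is surjective on the smooth variety $U$. Moreover
\begin{equation}
\label{van}
H^i\big(P,(\varphi_*\F)(j,j')\big)=0\quad\text{for }i>0,\ 1\le j\le a+1,\ 1\le j'\le h+1.
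\end{equation}
In characteristic zero this is Koll\'ar's theorem that the direct image of the canonical sheaf of a smooth projective variety, twisted by an ample line bundle, has no higher cohomology (Theorem 2.1 in \cite{Ko86}). In characteristic $p$ the group in \eqref{van} equals $H^i(P,(\varphi_*\omega_{\tilde X})(p^\nu j,p^\nu j'))$, and Serre vanishing applies.

Let $\mathcal G=(\varphi_*\F)(a+1,h+1)$. Tensor $\mathcal G$ with the Koszul complex of the $a+h$ coordinates that vanish at $o$. The resulting complex is exact outside $o$, and its terms have no higher cohomology by \eqref{van}. Hence $H^1(P,\m_o\mathcal G)=0$, and $H^0(P,\mathcal G)\to\mathcal G/\m_o\mathcal G$ is surjective. In the Stein factorization $\tilde X\to X'\to P$, the first map is an isomorphism over a neighbourhood of the image of $N$, and the second is finite. So $\mathcal G/\m_o\mathcal G$ surjects onto the restriction of $\F\otimes\varphi^*\oo(a+1,h+1)$ to $N$. It follows that the global sections of $\omega_{\tilde X}\otimes\varphi^*\oo(a+1,h+1)$ surject onto its sections over $N$.

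Such a global section gives a section of $\omega_X\otimes L^\sigma$ outside a subset of codimension two in $X$. Indeed, $\varphi^*\oo(a+1,h+1)$ is a subsheaf of the pull-back of $L^\sigma$, with equality on $U$. Finally, through the left action, a basis of $\Lie G$ gives $n$ vector fields on $X$ that form a frame on $G$. Contraction with their wedge product is a map $\omega_X\to\oo_X$ on the smooth locus, and it is an isomorphism on $G$. Since $X$ is normal, we obtain global sections of $L^\sigma$ with arbitrary restriction to $N$.
\end{proof}

\begin{prop}[cf.\ \cite{CP99}]
\label{lower}
Let $E$ be a coset scheme for $H$. Assume that $E\subseteq Y$, where $Y$ is cut out in $G$ by sections of $L^\delta$ and $|E|$ is open in $|Y|$. Put $\sigma=(n-h+1)\delta+h+1$. Then
\begin{enumerate}
\item $\deg E\le\delta^{n-h}\deg G$,
\item $r(E,d)\ge\deg E\cdot\binom{d-\sigma+h}{h}$ for all $d\ge\sigma$.
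\end{enumerate}
\end{prop}

\begin{proof}
Write $E=\pi^{-1}(Z)$ and $a=n-h$. Let $\Lambda$ be the zero scheme of $h$ general sections $t_1,\dots,t_h$ of $L$. It meets each coset in $|E|$ transversally in $\deg H$ points. Let $F$ be the set of all these points, and choose $t_0\in H^0(X,L)$ with no zero in $F$. The functions $\tau_i=t_i/t_0$ give a map to $Z\times\mathbb A^h$ that is defined and \'etale on a neighbourhood of $F$ in $E$. Hence $\ell(E\cap\Lambda)=\deg E$, and $\tau_1,\dots,\tau_h$ is a regular sequence in the semilocal ring $\oo_{E,F}$.

At the points of $F$ the scheme $\Lambda$ is smooth of dimension $a$, and these points are isolated in $Y\cap\Lambda$. So they are also isolated zeros on $\Lambda$ of $a$ general linear combinations $f_1,\dots,f_a$ of the equations of $Y$. Let $N$ be the part of this zero scheme supported on $F$. It contains $E\cap\Lambda$. By the refined B\'ezout theorem (Chapter 12 in \cite{Fu98}), the isolated zeros of $n$ sections of very ample line bundles, counted with multiplicity, number at most the intersection product of the bundles. Thus $\ell(N)\le\delta^a\deg G$, which proves 1.

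By Lemma \ref{ci} with $f_0=t_0^\delta$, there are sections $s_1,\dots,s_{\deg E}$ of $L^\sigma$ that restrict to a basis on $E\cap\Lambda$. We claim that their products with the monomials of degree $d-\sigma$ in $t_0,\dots,t_h$ are linearly independent on $E$. The associated graded ring of $\oo_{E,F}$ for the ideal $(\tau_1,\dots,\tau_h)$ is a polynomial ring over $\oo(E\cap\Lambda)$. In a non-trivial relation, the terms of lowest order in the $\tau_i$ would therefore give a relation among the $s_j$ on $E\cap\Lambda$. This proves the claim, and with it 2.
\end{proof}

\begin{defi}
A coset scheme $E$ is \textbf{$D$-isolated} if there is a $Y\in\C_D$ such that $E\subseteq Y$ and $|E|$ is open in $|Y|$.
\end{defi}

This property passes to translates of $E$ and to smaller coset schemes for the same subgroup. The group $G$ is $1$-isolated.

\begin{cor}
\label{half}
Let $E$ be a non-empty $D$-isolated coset scheme for $H$.
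\begin{enumerate}
\item $r(E,bD)\ge(h+1)\deg E$.
\item $r(E,d)>\frac12\deg E\cdot\binom{d+h}{h}$ for $d=2nbD$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{transl}, Proposition \ref{lower} applies with $\delta=2D$. Then $\sigma\le2(n+1)D+1<bD$, which gives 1. For 2, note that
\[
\binom{d-\sigma+h}{h}\Big/\binom{d+h}{h}=\prod_{i=1}^h\Big(1-\frac{\sigma}{d+i}\Big)\ge1-\frac{h\sigma}{d}>\frac12 .\qedhere
\]
\end{proof}


\section{Obstruction subgroups}
\label{s:obs}

The following construction is the one of Masser and W\"ustholz \cite{MW81} and of Philippon \cite{Ph86}. Powers of a finite subscheme take care of translations and derivatives at the same time.

\begin{prop}
\label{obstr}
Let $H$ be a subgroup of dimension $h\ge1$, and let $\Sigma\subseteq H$ be a finite subscheme containing $e$. Let
\[
Y_0\supseteq Y_1\supseteq\dots\supseteq Y_h\supseteq\Sigma^h
\]
be closed subschemes of $G$ with $Y_j\in\C_{D_j}$ and $H\not\subseteq Y_0$. Then there are an index $j<h$, a subgroup $K\subsetneq H$, a point $v\in H$ and a scheme $Y\in\C_{D_j}$ such that
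\begin{enumerate}
\item $\Sigma K\subseteq Y$, and $|\Sigma K|$ is open in $|Y\cap H|$,
\item $\Sigma Kv\subseteq Y_{j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X_j=H\cap(\Sigma^j\backslash Y_j/e)$. These schemes decrease with $j$, and $X_j$ contains $\Sigma^{h-j}$. Let $d_j$ be the largest dimension of an irreducible component of $X_j$ that meets $|\Sigma^{h-j}|$. Then
\[
h-1\ge d_0\ge d_1\ge\dots\ge d_h\ge0,
\]
so $d_j=d_{j+1}$ for some $j<h$. Let $W$ be a reduced irreducible component of $X_{j+1}$ of this dimension that contains a point $v$ of $\Sigma^{h-j-1}$. Let $K$ be the identity component of the reduced group $\{g\mid gW=W\}$. From $Kv\subseteq W$ we get $K\subsetneq H$. Define
\[
Y=\bigcap_{w\in W}\Sigma^j\backslash Y_j/w\ \in\C_{D_j}.
\]
We have $KW=W$ and $\Sigma^{j+1}W\subseteq Y_{j+1}\subseteq Y_j$. This gives $\Sigma K\subseteq Y$ and, because $e\in\Sigma$, assertion 2.

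Let $C$ be an irreducible component of $|Y\cap H|$ that meets $xK$, where $x\in|\Sigma|$. We have to show $C\subseteq xK$. Since $|Y\cap H|$ is stable under right translation by $K$, we may assume $x\in C$. The closure of $CW$ is irreducible, lies in $X_j$, and contains the point $xv$ of $\Sigma^{h-j}$. Its dimension is therefore at most $d_j$. As it contains $xW$, it equals $xW$. So the connected set $x^{-1}C$ stabilizes $W$ and contains $e$. Hence $x^{-1}C\subseteq K$.
\end{proof}

Philippon's multiplicity estimate now holds for every $G$.

\begin{cor}
\label{mult}
Let $\Sigma\subseteq G$ be a finite subscheme containing $e$. If a non-zero section $s$ of $L$ vanishes on $\Sigma^n$, then there is a subgroup $H\ne G$ such that
\[
\ell(\Sigma/H)\deg H\le2^{\,n-\dim H}\deg G.
\]
If $G$ is affine, the power of $2$ can be omitted.
\end{cor}

\begin{proof}
Apply Proposition \ref{obstr} to the group $G$ with all $Y_j=V(s)$. Then use Lemma \ref{transl} and part 1 of Proposition \ref{lower}.
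\end{proof}

By letting the degree grow along the chain $(Y_j)$, we get the rank of the evaluation map.

\begin{thm}
\label{rank}
Let $\Sigma\subseteq G$ be a finite subscheme containing $e$. Then
\[
\frac{r(\Sigma,1)}{n+1}\ \le\ \min_H\ \ell(\Sigma/H)\deg H\ \le\ r(\Sigma^n,c),
\]
where $H$ runs through all subgroups of $G$, including $\{e\}$ and $G$.
\end{thm}

\begin{proof}
As $\Sigma\subseteq\Sigma H$, the first inequality is Proposition \ref{upper} with $E'=\emptyset$ and $d=1$.

For the second, put $D_j=b^{j+1}$ and $Y_j=\Bs(\Sigma^n,D_j)$ for $0\le j\le n$. All $D_j$ are at most $c$. If $Y_0=G$, then $r(\Sigma^n,b)=r(G,b)\ge\deg G$ by Corollary \ref{half}, and we take $H=G$. Otherwise Proposition \ref{obstr} gives $j<n$, a subgroup $H$ and a point $v$ such that $\Sigma H$ is $D_j$-isolated and $\Sigma Hv\subseteq Y_{j+1}$. Every section of $L^{D_{j+1}}$ that vanishes on $\Sigma^n$ vanishes on $\Sigma Hv$. By Corollary \ref{half},
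\[
r(\Sigma^n,D_{j+1})\ge r(\Sigma Hv,bD_j)\ge\ell(\Sigma/H)\deg H.\qedhere
\]
\end{proof}


\section{Interpolation}
\label{s:int}

We first show that interpolation on a finite scheme can be checked coset by coset, provided that the cosets are isolated.

\begin{prop}
\label{fibres}
Let $\Sigma\subseteq G$ be a finite subscheme, and let $K$ be a subgroup such that $\Sigma K$ is $D$-isolated. Let $m\ge0$, and assume that $L^m$ interpolates on $\Sigma\cap yK$ for every $y\in|\Sigma|$. Then $L^{2m+4b^2D}$ interpolates on $\Sigma$.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is not empty. Put $d=2nbD$. The main part of the proof is the inequality
\begin{equation}
\label{more}
r(\Sigma,2d+m)>\tfrac12\,\ell(\Sigma).
\end{equation}
Let $\pi:G\to G/K$ be the quotient map, and put $Z=\Sigma/K$, $R=\oo(Z)$ and $S=\oo(\Sigma)$. We trivialize $L$ on $\Sigma$, so that sections restrict to elements of $S$. For an ideal $I\subseteq R$, let $E(I)$ be the preimage under $\pi$ of the subscheme of $Z$ defined by $I$.

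\emph{The filtration.} Lemma \ref{slopes} below provides ideals
\[
R=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_t=0,
\]
maximal ideals $\m_j\subset R$ with $\m_jI_j\subseteq I_{j+1}$, and numbers $\mu_0\ge\dots\ge\mu_{t-1}\ge0$, such that
\begin{equation}
\label{slope}
\dim I_jS/JS\le\mu_j\dim I_j/J\quad\text{for all ideals }I_{j+1}\subseteq J\subseteq I_j,
\end{equation}
with equality for $J=I_{j+1}$. Put $q_j=\dim I_j/I_{j+1}$. Then $\ell(\Sigma)=\sum_j\mu_jq_j$, and in particular $\mu_0>0$.

For each $j$ consider
\[
Y_j=\bigcap_{w\in K}\Bs(E(I_j),d)\,w\ \in\C_d.
\]
This scheme contains $E(I_j)$. It is stable under right translation by the points of the reduced group $K$, hence under the action of $K$. By descent along $\pi$, there is an ideal $J_j$ with
\[
I_{j+1}\subseteq J_j\subseteq I_j\quad\text{and}\quad Y_j\cap E(I_{j+1})=E(J_j).
\]
Put $a_j=\dim J_j/I_{j+1}$.

\emph{Counting on the cosets.} Let $h=\dim K$ and $\beta=\deg K\cdot\binom{d+h}{h}$. A section of $L^d$ that vanishes on $E(I_j)$ vanishes on $Y_j$, and therefore on $E(J_j)$. So $r(E(I_j),d)=r(E(J_j),d)$, and Proposition \ref{upper} gives
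\[
r(E(I_{j+1}),d)-r(E(I_j),d)\le a_j\beta.
\]
For $1\le i\le t$, the coset scheme $E(I_i)$ is non-empty and $D$-isolated. By Corollary \ref{half}, $r(E(I_i),d)>\frac12\beta\sum_{j<i}q_j$. Comparing the two bounds, we find
\[
\sum_{j<i}\big(a_j-\tfrac12q_j\big)>0\qquad\text{for }1\le i\le t.
\]
Multiply by $\mu_{i-1}-\mu_i\ge0$, where $\mu_t=0$, and sum over $i$. As $\mu_0>0$, this yields
\begin{equation}
\label{abel}
\sum_j\mu_ja_j>\tfrac12\sum_j\mu_jq_j=\tfrac12\,\ell(\Sigma).
\end{equation}

\emph{Counting on $\Sigma$.} By Lemma \ref{transl}, the scheme $Y_j$ is cut out by sections of $L^{2d}$. Their restrictions to $\Sigma$ lie in $J_jS$ and generate the module $J_jS/I_{j+1}S$. This is a module over $S/\m_jS$, which is the ring of functions on one of the schemes $\Sigma\cap yK$. By assumption, every element of this ring comes from a section of $L^m$. Taking products, we see that every element of $J_jS/I_{j+1}S$ is represented by the restriction of a section of $L^{2d+m}$. These quotients are distinct steps of the filtration
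\[
S=I_0S\supseteq J_0S\supseteq I_1S\supseteq J_1S\supseteq\dots\supseteq I_tS=0.
\]
Using \eqref{slope}, we obtain
\[
r(\Sigma,2d+m)\ge\sum_j\dim J_jS/I_{j+1}S\ge\sum_j\big(\mu_jq_j-\mu_j(q_j-a_j)\big)=\sum_j\mu_ja_j.
\]
Together with \eqref{abel}, this proves \eqref{more}.

\emph{Duality.} The last step is the usual duality behind theorems of Cayley--Bacharach type. Suppose that a linear form $\eta\ne0$ on $S$ kills all sections of $L^{2(2d+m)}$. Let $\Sigma'\subseteq\Sigma$ be defined by the largest ideal contained in $\ker\eta$. Then $\Sigma'$ is not empty, and $(u,u')\mapsto\eta(uu')$ is a non-degenerate bilinear form on $\oo(\Sigma')$. The sections of $L^{2d+m}$ restrict to a totally isotropic subspace, so $r(\Sigma',2d+m)\le\frac12\ell(\Sigma')$. But $\Sigma'$ satisfies the hypotheses of the proposition, so \eqref{more} holds for $\Sigma'$. This contradiction shows that $L^{4d+2m}$ interpolates on $\Sigma$. It remains to note that $4d\le4b^2D$.
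\end{proof}

\begin{thm}
\label{interp}
Let $\Sigma\subseteq G$ be a finite subscheme. Assume that
\[
\ell\big((x^{-1}\Sigma\cap H)^{\dim H}\big)\le\deg H
\]
for every $x\in|\Sigma|$ and every subgroup $H$ of positive dimension. Then $L^c$ interpolates on $\Sigma$.
\end{thm}

\begin{proof}
Put $c_h=(2b)^{h+2}-4b^2$. We prove the following by induction on $h$: if $H$ is a $D$-isolated subgroup of dimension $h$, then $L^{c_hD}$ interpolates on $\Sigma\cap xH$ for all $x\in|\Sigma|$. The theorem is the case $H=G$ and $D=1$.

For $h=0$ the scheme $\Sigma\cap xH$ is a reduced point, and there is nothing to prove. Let $h\ge1$ and $\Sigma_0=x^{-1}\Sigma\cap H$. By Corollary \ref{half} and the hypothesis,
\[
r(H,bD)\ge(h+1)\deg H>\ell(\Sigma_0^h).
\]
Hence some section $s$ of $L^{bD}$ vanishes on $\Sigma_0^h$ but not on $H$. Apply Proposition \ref{obstr} with all $Y_j=V(s)$. We get a subgroup $K\subsetneq H$ and a scheme $Y\in\C_{bD}$ containing $\Sigma_0K$, such that $|\Sigma_0K|$ is open in $|Y\cap H|$.

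Choose $Y'\in\C_D$ that contains $H$ as an open subset of $|Y'|$. Then $Y\cap Y'\in\C_{bD}$ shows that $\Sigma_0K$ is $bD$-isolated. The same follows for $K$ and for $x\Sigma_0K=(\Sigma\cap xH)K$. By induction, $L^{c_{h-1}bD}$ interpolates on $\Sigma\cap yK$ for every point $y$ of $\Sigma\cap xH$. So Proposition \ref{fibres} applies to $\Sigma\cap xH$, and gives interpolation in degree
\[
2c_{h-1}bD+4b^3D=\big((2b)^{h+2}-4b^3\big)D\le c_hD.\qedhere
\]
\end{proof}

\begin{rem}
If $L$ interpolates on $\Sigma$, then $\ell(x^{-1}\Sigma\cap H)\le(\dim H+1)\deg H$ by Lemma \ref{chardin}. So, apart from constants, the hypothesis of Theorem \ref{interp} differs from a necessary condition only by the passage to a power.

That passage cannot be omitted. In characteristic zero, take $D^2$ points on a parabola in $\mathbb G_a^2\subset\P^2$, and $L=\oo(D)$ with $D\ge2$. Every line contains at most two of the points, so the hypothesis without powers holds. But interpolation needs forms of degree at least $(D^2-1)/2$.
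\end{rem}

We still have to construct the filtration used in Proposition \ref{fibres}. It is a variant of the Harder--Narasimhan filtration in which only semisimple steps are allowed.

\begin{lemma}
\label{slopes}
Let $R\subseteq S$ be non-zero finite-dimensional commutative $k$-algebras. There are ideals $R=I_0\supsetneq\dots\supsetneq I_t=0$, maximal ideals $\m_j$ with $\m_jI_j\subseteq I_{j+1}$, and numbers $\mu_0\ge\dots\ge\mu_{t-1}\ge0$ such that \eqref{slope} holds, with equality for $J=I_{j+1}$.
\end{lemma}

\begin{proof}
Suppose that $I_j\ne0$ has been defined. Consider the ideals $J\subsetneq I_j$ such that $I_j/J$ is killed by a maximal ideal. The ratio
\[
\dim(I_jS/JS)\big/\dim(I_j/J)
\]
takes finitely many values on them. Let $\mu_j$ be the largest value, and let $I_{j+1}$ be an ideal where it is attained.

Let $\m$ be the nilradical of $R$. Decomposing $R$ into its local factors, we see that
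\begin{equation}
\label{semisimple}
\dim I_jS/JS\le\mu_j\dim I_j/J\quad\text{whenever }\m I_j\subseteq J\subseteq I_j.
\end{equation}
This contains \eqref{slope}. It remains to prove $\mu_{j+1}\le\mu_j$.

Write $I,I',I''$ for $I_j,I_{j+1},I_{j+2}$. Let $z_1,\dots,z_s$ generate $\m$, and put $N_i=I''+(z_1,\dots,z_i)I$. Then
\[
I''=N_0\subseteq N_1\subseteq\dots\subseteq N_s=I''+\m I\subseteq I'.
\]
Apply \eqref{semisimple} to $J=N_s$, and subtract the equality for $J=I'$. This gives
\[
\dim I'S/N_sS\le\mu_j\dim I'/N_s.
\]
Next let $M_i=\{u\in I\mid z_iu\in N_{i-1}\}$. This ideal contains $I'$, because $\m I'\subseteq I''$. Multiplication by $z_i$ induces an isomorphism $I/M_i\to N_i/N_{i-1}$ and a surjection $IS/M_iS\to N_iS/N_{i-1}S$. By \eqref{semisimple},
\[
\dim N_iS/N_{i-1}S\le\mu_j\dim I/M_i=\mu_j\dim N_i/N_{i-1}.
\]
The sum of all these inequalities is $\dim I'S/I''S\le\mu_j\dim I'/I''$. This says $\mu_{j+1}\le\mu_j$.
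\end{proof}


\section{Points and derivatives}
\label{s:jets}

In this section $k$ has characteristic zero. Let $\w\subseteq\Lie G$ be a Lie subalgebra of dimension $w$. Let $\Omega\subset G$ be a finite set that contains $e$ and normalizes $\w$. The last condition is automatic if $\w$ is an ideal, for instance if $\w=0$, if $\w=\Lie G$, or if $G$ is commutative.

\begin{notation}
For a subgroup $H$ put $h=\dim H$ and $w_H=\dim(\w\cap\Lie H)$. For $T\ge0$, let $\Sigma(\Omega,T)$ be the finite subscheme with support $\Omega$ defined as follows. A function vanishes on it if and only if its derivatives by all products of at most $T$ left-invariant vector fields from $\w$ vanish on $\Omega$.
\end{notation}

The dual of the ring of functions on $\Sigma(\Omega,T)$ is the space of distributions $\bigoplus_{x\in\Omega}\delta_x\,U_{\le T}(\w)$, where $U_{\le T}$ denotes the standard filtration of the enveloping algebra. Products of subschemes correspond to products of these spaces, and intersections to intersections. Since $\Omega$ normalizes $\w$, the Poincar\'e--Birkhoff--Witt theorem gives
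\begin{align*}
\Sigma(\Omega,T)^j&=\Sigma(\Omega^j,jT),\\
\ell\big(\Sigma(\Omega,T)/H\big)&=\#(\Omega H/H)\binom{T+w-w_H}{w-w_H},\\
\ell\big((x^{-1}\Sigma(\Omega,T)\cap H)^h\big)&=\#\big((x^{-1}\Omega\cap H)^h\big)\binom{hT+w_H}{w_H}\quad\text{for }x\in\Omega.
\end{align*}
Applied to $L^D$, Corollary \ref{mult} and Theorem \ref{interp} now take the classical form.

\begin{cor}
\label{classical}
Let $D\ge1$.
\begin{enumerate}
\item If a non-zero section of $L^D$ vanishes on $\Sigma(\Omega^n,nT)$, then some subgroup $H\ne G$ satisfies
\[
\#(\Omega H/H)\binom{T+w-w_H}{w-w_H}\deg H\le(2D)^{n-h}\deg G.
\]
\item Assume that, for all $x\in\Omega$ and all subgroups $H\ne\{e\}$,
\[
\#\big((x^{-1}\Omega\cap H)^h\big)\binom{hT+w_H}{w_H}\le D^h\deg H.
\]
Then $L^{cD}$ interpolates on $\Sigma(\Omega,T)$.
\end{enumerate}
\end{cor}

\begin{rem}
Part 1 fails, with any constant, if $\Omega$ is not required to normalize $\w$. Let $G={\rm SL}_2$, and let $\w$ be the Lie algebra of the upper unipotent group $U$. Let $\Omega$ be a large subset of the lower unipotent group $U^-$. The function $g_{11}-1$ vanishes on $U^-U$, hence on $\Sigma(\Omega^n,nT)$ for all $T$. For large $T$ the inequality would force $U\subseteq H$. Then $H\ne G$ implies $\#(\Omega H/H)=\#\Omega$, which is too large.
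\end{rem}

We come to the setting of Waldschmidt's question. Let $G$ be commutative, fix $\gamma_1,\dots,\gamma_l\in G$, and put
\[
\Omega(R)=\{\gamma_1^{i_1}\cdots\gamma_l^{i_l}\mid -R\le i_1,\dots,i_l\le R\}.
\]

\begin{cor}
For all integers $R,T\ge0$ and $D\ge c$, put
\[
M(R,T,D)=\min_H\ \#(\Omega(R)H/H)\binom{T+w-w_H}{w-w_H}D^h\deg H.
\]
Then
\[
(2n)^{-l}(2cn)^{-n}\ \le\ \frac{r\big(\Sigma(\Omega(R),T),D\big)}{M(R,T,D)}\ \le\ n+1.
\]
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{rank} for $L^D$. Put $R'=\lfloor R/n\rfloor$, $T'=\lfloor T/n\rfloor$ and $D'=\lfloor D/c\rfloor$. The $n$-th power of $\Sigma(\Omega(R'),T')$ lies in $\Sigma(\Omega(R),T)$. By Theorem \ref{rank} for $L^{D'}$, the rank is therefore at least $M(R',T',D')$. Now $\Omega(R)$ is covered by $(2n)^l$ translates of $\Omega(R')$. Furthermore $\binom{T+u}{u}\le n^u\binom{T'+u}{u}$ for all $u\ge0$, and $D\le2cD'$. The lower bound follows.
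\end{proof}


\section{Simple groups}
\label{s:simple}

The characteristic is arbitrary again. In a simple group, a generating set cannot keep an obstruction subgroup in place. The result is a dichotomy in which no subgroup appears. The device of filling up $G$ with products of conjugates of a subvariety is taken from Larsen and Pink \cite{LP11}.

\begin{prop}
Let $G$ be an almost simple linear algebraic group, and let $\Omega=\Omega^{-1}$ be a finite subset containing $e$. Assume that $\Omega$ normalizes no subgroup other than $\{e\}$ and $G$; this holds if $\Omega$ generates a dense abstract subgroup. Then at least one of the following is true.
\begin{enumerate}
\item No non-zero section of $L$ vanishes on $\Omega^{2n^2}$.
\item $L^{n+2}$ interpolates on $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $B_j=|\Bs(\Omega^j,1)|$. By Lemma \ref{transl}, base loci commute with translations. So $\Omega^iB_j\subseteq B_{i+j}$. For $y\in B_j$ it follows that $B_iy=|\Bs(\Omega^iy,1)|\subseteq B_{i+j}$. Thus
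\[
B_iB_j\subseteq B_{i+j}.
\]
If all points of $\Omega$ are isolated in $B_1$, then assertion 2 follows from Proposition \ref{lower} with $h=0$ and $\delta=1$.

Otherwise $B_2$ contains an irreducible curve $C$ through $e$. Let $H_j$ be the subgroup generated by the curves $gCg^{-1}$ with $g\in\Omega^j$. These subgroups grow strictly until one of them is normalized by $\Omega$. Hence $H_{n-1}=G$.

Let $W\ne G$ be closed and irreducible. It is not stable under right translation by $H_{n-1}$. So for some $g\in\Omega^{n-1}$, the closure of $WgCg^{-1}$ is irreducible of larger dimension than $W$. Moreover $gCg^{-1}\subseteq B_{2n}$. Starting from $W=\{e\}$, we reach $G$ in at most $n$ such steps. Therefore $B_{2n^2}=G$, which is assertion 1.
\end{proof}


\end{document}
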